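\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,bm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\bu}{{\bm u}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\be}{{\bm e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks[1]

\begin{document}
\title[Weighted Uncertainty Principle for solenoidal fields]
{Sharp Uncertainty Principle inequalities\\ for solenoidal fields with arbitrary power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant and all extremals of the inequality
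\[
\Big(\int_{\R^N}\frac{|\nabla\bu|^2}{|\bx|^{2b}}dx\int_{\R^N}\frac{|\bu|^2}{|\bx|^{2a}}dx\Big)^{1/2}
\ge C\int_{\R^N}\frac{|\bu|^2}{|\bx|^{a+b+1}}dx
\]
for solenoidal fields, for every $N\ge2$ and all real $a\ne b+1$. Hamamoto's solution of Maz'ya's problem is the case $(a,b)=(-1,0)$. The constant is the smaller of two numbers: one is elementary, and the other is given by the first zero of an explicit series. The series cannot be replaced by an algebraic formula, since already for $b=0$ the constant satisfies no polynomial equation in $a$ and $C$ over $\mathbb Q$. The result holds for divergence-free forms of every degree, and so it also settles the whole range of weights for curl-free fields.
\end{abstract}
\subjclass[2020]{26D10 (Primary); 35A23, 39A70, 81S07 (Secondary)}
\keywords{Uncertainty Principle inequality, Caffarelli--Kohn--Nirenberg inequality, Solenoidal, Curl-free, Best constant, Mellin transform}
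\maketitle

\section{Introduction}
The inequalities of Heisenberg and Hardy and the hydrogen uncertainty principle belong to one two-parameter family of weighted $L^2$ inequalities. This paper finds the best constants of the whole family when the test fields have zero divergence.

\subsection{Basic notations}
Let $N\ge2$ and $1\le k\le N-1$. A \emph{field} is a map from $\dot\R^N=\R^N\setminus\{\bm0\}$ to the Euclidean space $\Lambda^k=\Lambda^k\R^N$. With $\iota$ the interior product, we put $\dv\bu=\sum_j\iota_{\be_j}\partial_j\bu$ and call $\bu$ \emph{solenoidal} if $\dv\bu=0$. The main case is $k=1$, that of divergence-free vector fields, where $\iota$ acts on $\bu$ as the scalar product. For $k=N-1$, the Hodge star identifies solenoidal fields with curl-free vector fields.

Given $a,b\in\R$, we write
\[
c=\frac{a+b+1}2,\qquad \delta=b+1-a,\qquad \kappa=|\delta|,
\]
\[
Q[\bu]=\int_{\R^N}|\nabla\bu|^2|\bx|^{-2b}dx,\qquad
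P_s[\bu]=\int_{\R^N}|\bu|^2|\bx|^{-2s}dx .
\]
Let $\cD\subset H^1_{\rm loc}(\dot\R^N;\Lambda^k)$ be the completion of the solenoidal fields in $C_c^\infty(\dot\R^N;\Lambda^k)$ under the norm $(Q+P_a)^{1/2}$. We denote by $C$ the best constant in
\begin{equation}\label{CKN}
\sqrt{Q[\bu]P_a[\bu]}\ge C\,P_c[\bu]\qquad\forall\bu\in\cD,
\end{equation}
and call $\bu\neq\bm0$ \emph{extremal} if it gives equality.

If $b<\frac N2-1$ and $a<\frac N2$, then $\cD$ contains every solenoidal field in $C_c^\infty(\R^N;\Lambda^k)$. Indeed, near the origin $\bu=\dv\bm A$ with $\bm A=O(|\bx|)$ smooth, and one subtracts $\dv(\zeta(n\bx)\bm A)$, where $\zeta$ is a cut-off function and $n\to\infty$.

\subsection{Motivation and related known results}
For unconstrained fields, the best constant in \eqref{CKN} was found for all $(a,b)$ by Catrina--Costa \cite{CC}, after Costa \cite{Co}. Maz'ya \cite[Section 3.9]{Ma} asked for its value under the solenoidal condition in Heisenberg's case $(a,b)=(-1,0)$. The answer for $k=1$ is
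\begin{equation}\label{Ham}
C=1+\tfrac12\sqrt{(N-2)^2+8}\quad(N\ge3),\qquad C=2\quad(N=2).
\end{equation}
The first value is the main theorem of Hamamoto \cite{H}, whose $C_N$ is our $C^2$. The second is due to Cazacu--Flynn--Lam \cite{CFL22}. Do--Duong--Lam--Lu--Nguyen recently proved the sharp stability of this inequality \cite{D1} and a second-order analogue \cite{D2}. The Hardy--Leray line $a=b+1$ was settled by Costin--Maz'ya \cite{CM} and Hamamoto \cite{HL}. To our knowledge, no other pair $(a,b)$ has been treated for divergence-free vector fields when $N\ge3$, not even the hydrogen case $a=b=0$.

More is known for curl-free fields. Hamamoto--Takahashi \cite{HT} treated the line $a=b+1$. Cazacu--Flynn--Lam \cite{CFL23} found $C$ under the condition $(N-2b)^2\ge4(N+1)$, which makes the extremals radial; see also \cite{CFL22,DN26}. For $a=b=0$, the extremals are still radial when $N=4$ (Huang--Ye \cite{HY}), but not when $N=2,3$. In these two dimensions Jleli--Samet \cite{JS} characterized $C$ through the norm of an infinite matrix and approximated it by a recursion. Theirs is the closest earlier result on a constant of this family without a known closed form.

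\subsection{Main results}
We set
\begin{gather*}
\varrho(s)=\sqrt{(s+\tfrac N2-k)^2+k(N-k)},\\
m_1=|b+1-\tfrac N2|,\quad m_2=\sqrt{\varrho(b+1)^2+2k},\quad m_3=\varrho(a),\quad \nu=\sqrt{m_1^2+N-1},
\end{gather*}
and, when $\kappa\neq0$,
\begin{equation}\label{par}
p_j=\frac12+\frac{m_j}\kappa,\qquad \gamma=\frac{\varrho(c)}\kappa,\qquad
\Sigma=p_1+p_2+p_3,\qquad \Pi=p_1p_2p_3 .
\end{equation}
For $0<\lambda<\Sigma$ and $\mu>0$, put
\[
\alpha(\mu)=\Big(2-\frac1\mu\Big)\prod_{j=1}^3(\mu-p_j),\quad
V(\mu)=\lambda\gamma^2-\Pi\Big(1-\frac1\mu\Big),\quad
\mu_n=n+\frac{\Sigma+1-\lambda}2 .
\]
Define $v_n=v_n(\lambda)$ and $\cF$ by $v_0=1$ and
\begin{equation}\label{rec}
2(n+1)\mu_n^2\,v_{n+1}=\alpha(\mu_n)v_n-\sum_{l=0}^nV(\mu_l)v_l,\qquad
\cF(\lambda)=\sum_{n=0}^\infty V(\mu_n)v_n .
\end{equation}

\begin{theorem}\label{T1}
Let $N\ge2$, $1\le k\le N-1$ and $a\ne b+1$. The series $\cF$ converges absolutely on $(0,\Sigma)$ and has a smallest zero $\lambda_*$ there. The best constant in \eqref{CKN} is
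\[
C=\min\{C_T,C_P\},\qquad C_T=\nu+\frac\kappa2,\qquad C_P=\kappa\lambda_* .
\]
It is attained. The extremals are exactly the dilates of the nonzero fields
\begin{equation}\label{ext}
\varphi_*(|\bx|)\,\iota_{\bx}\Omega+\dv\big(f_*(|\bx|)\,\bx\wedge\omega\big),
\qquad \Omega\in\Lambda^{k+1},\ \omega\in\Lambda^k,
\end{equation}
where $\Omega=0$ if $C_T>C$, and $\omega=0$ if $C_P>C$. The profiles are
\begin{align*}
\varphi_*(r)&=r^{\,b-\frac N2+\nu\operatorname{sgn}\delta}\exp(-r^\delta),\\
f_*(r)&=r^{\,c-\frac N2}\int_\R\Gamma(p_1-i\tau)\Gamma(p_2-i\tau)\Gamma(p_3+i\tau)
\sum_{n=0}^\infty\frac{v_n\,\Gamma(\mu_n)^2}{|\Gamma(\mu_n+i\tau)|^2}\,r^{i\delta\tau}d\tau,
\end{align*}
with $v_n$ and $\mu_n$ taken at $\lambda=\lambda_*$.
\end{theorem}

For $k=1$, the two terms of \eqref{ext} are toroidal and poloidal in the sense of \cite{H}, whence the subscripts. The remaining line $a=b+1$ is elementary; see \eqref{hardy}.

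The next result locates $C_P$ without summing the series. For $\{i,j,l\}=\{1,2,3\}$, let
\[
L_j=m_i+m_l-m_j+\frac{3\kappa}2,\qquad
R_j=\frac{(m_j-\frac\kappa2)(m_i+\frac\kappa2)(m_l+\frac\kappa2)}{\varrho(c)^2}.
\]

\begin{theorem}\label{T2}
Let $a\ne b+1$. For each $j\in\{1,2,3\}$ there is $\theta_j\in(0,1)$ such that
\[
C_P=(1-\theta_j)L_j+\theta_jR_j .
\]
Hence $C_P=L_j$ on the curve $L_j=R_j$, and $C=C_T$ wherever $\min\{L_j,R_j\}\ge C_T$. In particular, for $(a,b)=(-1,0)$ and every degree $k$,
\begin{equation}\label{forms}
C=1+\tfrac12\sqrt{(N-2)^2+4\min\{2k,N-1\}} .
\end{equation}
\end{theorem}

Formula \eqref{forms} contains both \eqref{Ham} and the curl-free value $\frac{N+2}2$ of \cite{CFL22}. It is natural to hope for such a formula for all $(a,b)$. The last theorem gives one on a half-line, and then shows that none exists in general.

\begin{theorem}\label{T3}
Let $k=1$ and $b=0$, and write $C=C(a)$.
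\begin{enumerate}
\item[(i)] For every $N\ge2$ and $a\le-N-1$, we have $C(a)=C_T=\frac{N+1-a}2$.
\item[(ii)] Let $N=3$ and $a\neq1$. Then $C(a)=C_T$ if and only if $a\le-1$. In particular, for all $\beta\ge1$ the inequality
\[
\int_{\R^3}|\nabla\bu|^2dx\int_{\R^3}|\bu|^2|\bx|^{2\beta}dx
\ge\frac{(\beta+4)^2}4\Big(\int_{\R^3}|\bu|^2|\bx|^{\beta-1}dx\Big)^2
\]
holds with the best constant, and it fails for $-1<\beta<1$.
\item[(iii)] For every $N\ge2$, as $a\to+\infty$,
\[
C(a)=\frac{a+N-1}2-\Big(\frac{N-1}2+(N+1)\log2\Big)\frac1a+o\Big(\frac1a\Big).
\]
If $W\neq0$ is a polynomial in two variables with algebraic coefficients, then $W(a,C(a))\ne0$ for all sufficiently large $a$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark.} In the hydrogen case $N=3$, $k=1$, $a=b=0$, we have $(p_1,p_2,p_3)=(1,3,2)$ and $\gamma^2=3$. Theorem \ref{T2} with $j=2$ gives $1<C_P<\frac43$, while $C_T=2$. So the extremals are poloidal. Numerical summation of \eqref{rec}, which is not used in any proof, gives $C\approx1.29$.

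Theorem \ref{T3}(iii) excludes every formula built from algebraic numbers, radicals and finitely many case distinctions. It does not exclude an expression by classical transcendental functions. For general parameters, we know the boundary between the regions $C=C_T$ and $C=C_P$ only through $\cF$ and the bounds of Theorem \ref{T2}. The $L^p$ problem with $p\ne2$ is not considered.

\subsection{Overview of this paper}
The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{S2}. Splitting $\bu=\bu_0+\bu_\perp$, where $\bu_\perp$ has zero spherical mean.
\item Section \ref{S3}. The best constant for $\bu_\perp$.
\item Section \ref{S4}. Reduction of the problem for $\bu_0$ to a quotient in one variable.
\item Section \ref{S5}. Minimization of that quotient.
\item Section \ref{S6}. Proofs of the three theorems.
\end{itemize}
Section \ref{S2} is a coarser version of the poloidal-toroidal decomposition used in \cite{H}, which goes back to Backus and, for forms, to Weck \cite{We}. Section \ref{S3} combines the zero-mean argument of \cite{H} with the expansion of a square as in \cite{Co}.

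The difficulty is the fourth-order problem for $\bu_0$. At Heisenberg's point it is solved by one square \cite{H} or by a Hankel transform \cite{D1}, both of which rely on the relation $L_2=R_2$. We instead multiply the Mellin transform by a quotient of Gamma functions, of the kind familiar from Hardy--Rellich inequalities \cite{Ya}. This leads to an operator with positive kernel for all $(a,b)$. We then solve its eigenvalue equation by a series, in the spirit of the classical expansions for equations of Heun type.

\section{Preliminary: decomposition of solenoidal fields}\label{S2}
Until the last remark of the paper we assume $\kappa>0$. We write $\bx=r\bs$ with $\bs\in\Sp$, and $\partial=r\partial_r$. The spherical mean is denoted by $[\,\cdot\,]_{\mathbb S}$.

\subsection{Additive form of the inequality}
Replacing $\bu$ by $\bu(t\,\cdot)$ multiplies $Q/P_c$ by $t^\delta$ and $P_a/P_c$ by $t^{-\delta}$. Minimizing over $t>0$, we see that \eqref{CKN} is equivalent to
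\begin{equation}\label{add}
Q[\bu]+\kappa^2P_a[\bu]\ge2\kappa C\,P_c[\bu].
\end{equation}
Moreover, the extremals of \eqref{CKN} are the dilates of those of \eqref{add}. This step is also taken in \cite{H}, where it is credited to Duong--Nguyen.

\subsection{The part generated by constant fields}
For $\omega\in\Lambda^k$, put
\[
\omega_R=\bs\wedge\iota_\bs\omega,\qquad \omega_S=\omega-\omega_R=\iota_\bs(\bs\wedge\omega),\qquad
Z_\omega=\omega_S-\tfrac{N-k}N\omega .
\]
For each $\bs$, the map $\omega\mapsto\omega_R$ is an orthogonal projection. Since $\sum_j\be_j\wedge\iota_{\be_j}\omega=k\omega$, we have $[\omega_R]_{\mathbb S}=\frac kN\omega$. Thus the components of $Z_\omega$ are quadratic forms in $\bs$ with zero mean, and
\begin{equation}\label{Z}
-\triangle_\sigma Z_\omega=2NZ_\omega,\qquad
[Z_\omega\cdot Z_\eta]_{\mathbb S}=\frac{k(N-k)}{N^2}\,\omega\cdot\eta .
\end{equation}
Consequently, the finite-dimensional space
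\[
\mathcal V=\{\omega_R+\eta_S\ ;\ \omega,\eta\in\Lambda^k\}=\{\omega+Z_\eta\ ;\ \omega,\eta\in\Lambda^k\}
\subset L^2(\Sp;\Lambda^k)
\]
contains the constants and is invariant under $\triangle_\sigma$. For a scalar function $f=f(r)$, we define
\begin{equation}\label{Df}
\bm D_\omega f=\dv(f\,\bx\wedge\omega)=(N-k)f\omega+(\partial f)\,\omega_S .
\end{equation}
This field is solenoidal because $\dv\dv=0$.

\begin{prop}\label{dec}
Let $\bu\in C_c^\infty(\dot\R^N;\Lambda^k)$ be solenoidal. Let $\bu_0(r\,\cdot)$ be the orthogonal projection of $\bu(r\,\cdot)$ onto $\mathcal V$, and let $\bu_\perp=\bu-\bu_0$. Then $\bu_\perp$ is solenoidal, $[\bu_\perp]_{\mathbb S}=0$ for all $r$, and
\[
\bu_0=\sum_i\bm D_{\omega_i}f_i,\qquad f_i\in C_c^\infty(\R_+),
\]
where $\{\omega_i\}$ is an orthonormal basis of $\Lambda^k$. The fields $\bu_\perp$ and $\bm D_{\omega_i}f_i$ are mutually orthogonal for $Q$ and for every $P_s$.
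\end{prop}

\begin{proof}
Write $\bu_0=\omega(r)_R+\eta(r)_S$, where $\omega,\eta\in C_c^\infty(\R_+;\Lambda^k)$. For $\zeta\in C_c^\infty(\R_+)$ and $\omega'\in\Lambda^k$, consider the exact form
\[
\mathrm d\big(\zeta(r)\,\iota_\bx\omega'\big)=(\partial\zeta+k\zeta)\,\omega'_R+k\zeta\,\omega'_S .
\]
It is $L^2(\R^N)$-orthogonal to $\bu$ and lies in $\mathcal V$ on each sphere. Hence it is orthogonal to $\bu_0$, that is,
\[
\int_0^\infty\big((\partial\zeta+k\zeta)\,\omega+(N-k)\zeta\,\eta\big)\cdot\omega'\;r^{N-1}dr=0 .
\]
Integration by parts gives $\eta=\omega+\partial\omega/(N-k)$. This is the asserted form of $\bu_0$, with $f_i=\omega\cdot\omega_i/(N-k)$. So $\bu_0$ and $\bu_\perp$ are solenoidal, and $[\bu_\perp]_{\mathbb S}=0$ because $\mathcal V$ contains the constants. The orthogonality follows from \eqref{Z}, since the projection commutes with $\partial$ and $\triangle_\sigma$.
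\end{proof}

The decomposition therefore extends to an orthogonal sum $\cD=\cD_0\oplus\cD_\perp$, and \eqref{add} can be studied on each summand separately.

\section{The case $\bu=\bu_\perp$: evaluation of $C_T$}\label{S3}

\begin{prop}\label{tor}
On $\cD_\perp$, the best constant in \eqref{add} is $C_T=\nu+\kappa/2$. Equality holds exactly for $\bu=\varphi_*\,\iota_\bx\Omega$ with $\Omega\in\Lambda^{k+1}$.
\end{prop}

\begin{proof}
Put $t=\log r$, $\bm\xi=r^{N/2-b-1}\bu$ and $\epsilon=\operatorname{sgn}\delta$. For compactly supported $\bu$ we have, integrating over $\R\times\Sp$,
\[
Q=\iint\big(|\bm\xi_t|^2+m_1^2|\bm\xi|^2+|\nabla_{\!\sigma}\bm\xi|^2\big),\quad
P_a=\iint e^{2\delta t}|\bm\xi|^2,\quad P_c=\iint e^{\delta t}|\bm\xi|^2 .
\]
An integration by parts in $t$ then shows that
\[
Q+\kappa^2P_a-2\kappa C_TP_c
=\iint\big|\epsilon\bm\xi_t-\nu\bm\xi+\kappa e^{\delta t}\bm\xi\big|^2
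+\iint\big(|\nabla_{\!\sigma}\bm\xi|^2-(N-1)|\bm\xi|^2\big).
\]
The last integral is nonnegative because $[\bm\xi]_{\mathbb S}=0$. This proves the inequality, and the identity extends to $\cD_\perp$ by density.

Equality holds if and only if $\bm\xi=\exp(\epsilon\nu t-e^{\delta t})B\bs$ for a linear map $B:\R^N\to\Lambda^k$, that is, $\bu=\varphi_*B\bx$. For such a field,
\[
\dv\bu=(\partial\varphi_*)\,\iota_\bs B\bs+\varphi_*\sum_j\iota_{\be_j}B\be_j .
\]
As $\partial\varphi_*/\varphi_*$ is not constant, $\dv\bu=0$ forces $\iota_\bx B\bx\equiv0$. By polarization, $B$ is then a totally antisymmetric tensor, so $B\bx=\iota_\bx\Omega$.

Conversely, $\iota_\bx\Omega$ times any radial function is solenoidal. It is odd in $\bs$, hence orthogonal to $\mathcal V$. Cutting off in $t$ shows that $\varphi_*\,\iota_\bx\Omega\in\cD_\perp$.
\end{proof}

\section{The case $\bu=\bu_0$: reduction to one variable}\label{S4}
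By Proposition \ref{dec}, it is enough to consider $\bu=\bm D_\omega f$ with $|\omega|=1$. We allow complex $f$ here; the minimizer will turn out to be real.

\subsection{Mellin transform of the three integrals}
Let $f\in C_c^\infty(\R_+)$. From \eqref{Z} and \eqref{Df} we get
\[
[|\bu|^2]_{\mathbb S}=\tfrac{N-k}N\big(|\partial f+(N-k)f|^2+k(N-k)|f|^2\big),\qquad
[|\nabla_{\!\sigma}\bu|^2]_{\mathbb S}=\tfrac{N-k}N\,2k|\partial f|^2 .
\]
Also $r^2|\nabla\bu|^2=|\bm D_\omega\partial f|^2+|\nabla_{\!\sigma}\bu|^2$. Let $\tilde f(w)=\int_0^\infty f(r)r^{-w-1}dr$, so that $\partial$ becomes multiplication by $w$. Plancherel's theorem gives, with $c_0=c_0(N,k)>0$,
\begin{equation}\label{mel}
\begin{aligned}
P_s[\bu]&=c_0\int_\R\big(y^2+\varrho(s)^2\big)\,|\tilde f(s-\tfrac N2+iy)|^2dy,\\
Q[\bu]&=c_0\int_\R(y^2+m_1^2)(y^2+m_2^2)\,|\tilde f(b+1-\tfrac N2+iy)|^2dy .
\end{aligned}
\end{equation}
We put $F(z)=\tilde f(c-\frac N2+\delta z)$. Then $Q$, $P_c$ and $P_a$ are integrals of $|F|^2$ over the lines $\re z=\frac12$, $0$ and $-\frac12$, respectively.

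\subsection{Removal of the polynomial weights}
Define
\[
g_j(z)=2^{z+\frac12}\frac{\Gamma(\frac{p_j+1+z}2)}{\Gamma(\frac{p_j-z}2)},\qquad
M(z)=g_1(z)g_2(z)g_3(-z),\qquad H=MF .
\]
The function $M$ is holomorphic for $|\re z|<\frac32$. Since $p_2,p_3>\frac12$, its only possible zero in $|\re z|\le\frac12$ is a simple zero at $z=\frac12$, which occurs when $m_1=0$. By Stirling's formula, $M$ and $1/M$ grow at most polynomially as $|\operatorname{Im}z|\to\infty$. From $\Gamma(w+1)=w\Gamma(w)$,
\[
|g_j(\tfrac12+i\tau)|^2=\tau^2+(m_j/\kappa)^2,\qquad |g_j(-\tfrac12+i\tau)|^2=1 .
\]
So \eqref{mel} becomes, with $c_1=c_0\kappa^3$,
\begin{equation}\label{H}
\begin{gathered}
Q=c_1\kappa^2\int_\R|H(\tfrac12+i\tau)|^2d\tau,\qquad P_a=c_1\int_\R|H(-\tfrac12+i\tau)|^2d\tau,\\
P_c=c_1\int_\R K(\tau)|H(i\tau)|^2d\tau,
\end{gathered}
\end{equation}
where
\begin{equation}\label{K}
K=(\tau^2+\gamma^2)K_0,\qquad
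K_0(\tau)=|M(i\tau)|^{-2}=\frac18\prod_{j=1}^3\bigg|\frac{\Gamma(\frac{p_j+i\tau}2)}{\Gamma(\frac{p_j+1+i\tau}2)}\bigg|^2 .
\end{equation}
The function $K$ is positive, even and continuous, and $K\sim|\tau|^{-1}$ at infinity.

From now on we regard functions of $z=i\tau$ as elements of $L^2(\R,d\tau)$, with scalar product $\langle\cdot,\cdot\rangle$. Write $H(z)=\int_\R h(t)e^{-zt}dt$. Let $\cC$ be the self-adjoint operator that multiplies $h$ by $\cosh t$, and let $\mathcal Q$ be its form domain. Then \eqref{H} says that
\begin{equation}\label{iso}
Q+\kappa^2P_a=2c_1\kappa^2\|\cC^{1/2}H\|^2,\qquad P_c=c_1\langle KH,H\rangle .
\end{equation}

\begin{lemma}\label{dense}
The functions $H$ arising from $f\in C_c^\infty(\R_+)$ are dense in $\mathcal Q$.
\end{lemma}

\begin{proof}
The functional $h\mapsto H(\frac12)$ on $C_c^\infty(\R)$ is unbounded in the norm of $L^2(\cosh t\,dt)$, so its kernel is dense. For $h$ in this kernel, $F=H/M$ is holomorphic and rapidly decreasing in a strip slightly wider than $|\re z|\le\frac12$. Thus $F$ comes from a smooth $f$ such that $r^{N/2-s}\partial^lf\in L^2(dr/r)$ for all $l\geq0$ and $s\in\{a,b+1\}$. Take $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$. The functions $\zeta(\frac1n\log r)f$ converge to $f$ in all these norms, and so their images converge to $H$ in $\mathcal Q$.
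\end{proof}

By \eqref{iso} and Lemma \ref{dense}, the map $f\mapsto H$ extends to an isomorphism from the completed space of profiles onto $\mathcal Q$. Therefore the best constant in \eqref{add} on $\cD_0$ is $\kappa\lambda_1$, where
\begin{equation}\label{lam}
\lambda_1=\inf_{H\in\mathcal Q\setminus\{0\}}\frac{\|\cC^{1/2}H\|^2}{\langle KH,H\rangle},
\end{equation}
and the minimizers of the two problems correspond to each other.

\section{Solution to the minimization problem for $H$}\label{S5}
In this section, $p_1,p_2,p_3\ge\frac12$ and $\gamma>0$ are arbitrary parameters, and $K$, $\lambda_1$ and $\cF$ are defined by \eqref{K}, \eqref{lam} and \eqref{rec}. For $\mu>0$, put
\begin{gather*}
U(z)=\prod_{j=1}^3\Gamma\Big(\frac{p_j+1+z}2\Big)\Gamma\Big(\frac{p_j+1-z}2\Big),\\
\phi_\mu(z)=\frac{\Gamma(\mu)^2}{\Gamma(\mu+z)\Gamma(\mu-z)}=\prod_{n=0}^\infty\Big(1-\frac{z^2}{(\mu+n)^2}\Big).
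\end{gather*}
On the imaginary axis, $U$ is positive and $\phi_\mu$ decreases to $1$ as $\mu\to\infty$.

\begin{theorem}\label{T5}
\begin{enumerate}
\item[(i)] The number $\lambda_1$ is positive. The minimizers of \eqref{lam} are the nonzero multiples of one positive even function $H_*$.
\item[(ii)] For $\mu\in\{\frac12,p_1,p_2,p_3\}$,
\[
\lambda_1=(1-\theta)(\Sigma+1-2\mu)+\theta\,\frac{\Pi}{\gamma^2}\Big(1-\frac1\mu\Big),\qquad
\theta=\frac{\gamma^2\langle K_0U\phi_\mu,H_*\rangle}{\langle KU\phi_\mu,H_*\rangle}\in(0,1).
\]
If the two numbers being averaged are equal, then $H_*$ is a multiple of $U\phi_\mu$.
\item[(iii)] The series $\cF$ converges absolutely on $(0,\Sigma)$, and $\lambda_1$ is its smallest zero there. Moreover, $H_*$ is a multiple of $U\sum_nv_n\phi_{\mu_n}$, taken at $\lambda=\lambda_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Step 1. Positivity.} We apply the Birman--Schwinger principle. The operator $\cC^{-1}$ is the convolution with $1/(2\cosh\frac{\pi\tau}2)$. Hence
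\[
\mathcal B=K^{1/2}\cC^{-1}K^{1/2}
\]
is a nonnegative operator with a strictly positive kernel. It is Hilbert--Schmidt because $K\in L^2$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, the norm of such an operator is a simple eigenvalue with a positive eigenfunction $G$.

Now $\|\mathcal B\|=\|K^{1/2}\cC^{-1/2}\|^2=1/\lambda_1$. The minimizers of \eqref{lam} are the nonzero solutions of $\cC H=\lambda_1KH$, and this equation means that $K^{1/2}H$ is a multiple of $G$. Thus (i) holds with $H_*=\cC^{-1}K^{1/2}G$, which is even by uniqueness.

\smallskip
{\it Step 2. A difference equation.} Let $A(z)=\prod_j(p_j+z)$ and
\[
T_\lambda\Psi(z)=\tfrac12\big(A(z)\Psi(z+1)+A(-z)\Psi(z-1)\big)-\lambda(\gamma^2-z^2)\Psi(z).
\]
The function $U\phi_\mu$ is holomorphic for $|\re z|<\frac32$. In $|\re z|\le1$ it is $O(|z|^me^{-\pi|\operatorname{Im}z|/2})$ at infinity, for some $m$. It therefore lies in the domain of $\cC$, and $\cC$ acts on it as the mean of the shifts by $\pm1$. Since $U(z\pm1)=A(\pm z)K_0U(z)$ for $z=i\tau$, we obtain
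\begin{equation}\label{conj}
(\cC-\lambda K)(U\phi_\mu)=K_0U\,T_\lambda\phi_\mu .
\end{equation}

We claim that, for $z=i\tau$,
\begin{equation}\label{key}
T_\lambda\phi_\mu=\alpha(\mu)(\phi_\mu-\phi_{\mu+1})+\big((\Sigma+1-2\mu-\lambda)\tau^2-V(\mu)\big)\phi_\mu .
\end{equation}
We have
\[
\phi_\mu(z)=\frac{\mu^2-z^2}{\mu^2}\phi_{\mu+1}(z),\qquad
\phi_\mu(z\pm1)=\frac{(\mu\mp z)(\mu-1\mp z)}{\mu^2}\phi_{\mu+1}(z).
\]
So \eqref{key} is equivalent to the polynomial identity
\begin{multline*}
\tfrac12\sum_\pm A(\pm z)(\mu\mp z)(\mu-1\mp z)\\
=-\alpha(\mu)z^2+\Big((2\mu-\Sigma-1)z^2+\Pi\big(1-\tfrac1\mu\big)\Big)(\mu^2-z^2).
\end{multline*}
Both sides are even and of degree at most $4$. Both have $z^4$-coefficient $\Sigma+1-2\mu$, both equal $\Pi\mu(\mu-1)$ at $z=0$, and both equal $-\mu^2\alpha(\mu)$ at $z=\mu$. This proves \eqref{key}.

\smallskip
{\it Step 3. Proof of} (ii). For $\mu\in\{\frac12,p_1,p_2,p_3\}$ we have $\alpha(\mu)=0$. Take $\lambda=\lambda_1$ in \eqref{conj} and pair with $H_*$. The left-hand side gives zero, so by \eqref{key}
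\[
\int_\R\Big((\Sigma+1-2\mu-\lambda_1)\tau^2+\Pi\big(1-\tfrac1\mu\big)-\lambda_1\gamma^2\Big)K_0U\phi_\mu H_*\,d\tau=0 .
\]
This is the formula in (ii), and $0<\theta<1$ because the weight $K_0U\phi_\mu H_*$ is positive. If the two averaged numbers coincide, then $T_{\lambda_1}\phi_\mu=0$, so $U\phi_\mu$ is a minimizer. The choice $\mu=\frac12$ shows that $\lambda_1<\Sigma$.

\smallskip
{\it Step 4. Convergence.} Fix $\lambda\in(0,\Sigma)$, so that $\mu_0>\frac12$. The numbers $V(\mu_n)$ are bounded, and
\[
\frac{\alpha(\mu_n)}{2(n+1)\mu_n^2}=1-\frac qn+O(n^{-2}),\qquad q=1+\frac{\Sigma+\lambda}2>\frac74 .
\]
Let $w_n=\max_{l\le n}(l+1)^{3/2}|v_l|$. Then $\sum_{l\le n}|v_l|\le3w_n$, and \eqref{rec} gives
\[
(n+2)^{3/2}|v_{n+1}|\le\Big(1-\frac{q-3/2}n+O(n^{-3/2})\Big)w_n\le w_n
\]
for large $n$. Hence $v_n=O(n^{-3/2})$, and $\cF(\lambda)$ converges absolutely.

The series $\Psi_\lambda=\sum_nv_n\phi_{\mu_n}$ also converges on the imaginary axis, and its partial sums $\Psi^{(n)}$ are bounded by a fixed multiple of $\phi_{\mu_0}$. For $n\ge1$, the ratio $\phi_{\mu_n}/\phi_{\mu_0}$ is at most $1$ and tends to $0$ as $|\tau|\to\infty$. So $\Psi_\lambda/\phi_{\mu_0}\to1$, and in particular $\Psi_\lambda\not\equiv0$.

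\smallskip
{\it Step 5. Proof of} (iii). Put $S_n=\sum_{l\le n}V(\mu_l)v_l$ and $S_{-1}=0$. We show by induction that
\begin{equation}\label{tele}
T_\lambda\Psi^{(n)}=\big(2(n+1)v_{n+1}\tau^2-S_n\big)\phi_{\mu_{n+1}} .
\end{equation}
For $n=-1$ both sides are zero. Assume \eqref{tele} for $n-1$. Since $\Sigma+1-2\mu_n-\lambda=-2n$, adding $v_n$ times \eqref{key} gives
\begin{align*}
T_\lambda\Psi^{(n)}&=\alpha(\mu_n)v_n(\phi_{\mu_n}-\phi_{\mu_{n+1}})-S_n\phi_{\mu_n}\\
&=\big(\alpha(\mu_n)v_n-S_n\big)\frac{\tau^2}{\mu_n^2}\phi_{\mu_{n+1}}-S_n\phi_{\mu_{n+1}} .
\end{align*}
By \eqref{rec}, this is \eqref{tele}.

By Step 4, the right-hand side of \eqref{tele} tends pointwise to $-\cF(\lambda)$ and is dominated by a multiple of $(1+\tau^2)\phi_{\mu_0}$. We insert it in \eqref{conj} and use dominated convergence in $L^2$. As $\cC$ is closed, $U\Psi_\lambda$ lies in its domain and
\begin{equation}\label{final}
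(\cC-\lambda K)(U\Psi_\lambda)=-\cF(\lambda)\,K_0U .
\end{equation}
If $\cF(\lambda)=0$, then the quotient in \eqref{lam} takes the value $\lambda$ at $U\Psi_\lambda\neq0$. Hence $\lambda\ge\lambda_1$.

On the other hand, $\lambda_1\in(0,\Sigma)$ by Step 3. Pairing \eqref{final} at $\lambda=\lambda_1$ with $H_*$ gives $\cF(\lambda_1)\langle K_0U,H_*\rangle=0$, and the second factor is positive. Therefore $\cF(\lambda_1)=0$, and $U\Psi_{\lambda_1}$ is a minimizer.
\end{proof}

\section{Conclusion}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{tor}, Section \ref{S4} and Theorem \ref{T5}(iii), the best constants in \eqref{add} on $\cD_\perp$ and $\cD_0$ are $C_T$ and $\kappa\lambda_1=\kappa\lambda_*=C_P$. The three forms split along $\cD_\perp\oplus\cD_0$, so $C=\min\{C_T,C_P\}$. Equality holds in \eqref{add} if and only if it holds, with this $C$, for $\bu_\perp$ and for each $\bm D_{\omega_i}f_i$.

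The field $\bu_\perp$ is then described by Proposition \ref{tor}, and it vanishes if $C_T>C$. Each $f_i$ is a multiple of the profile with $F=U\Psi_{\lambda_*}/M$, and it vanishes if $C_P>C$. By the duplication formula, $U/M$ is a constant multiple of $\Gamma(p_1-z)\Gamma(p_2-z)\Gamma(p_3+z)$. Mellin inversion identifies this profile with $f_*$, which is real because $F(-i\tau)=\overline{F(i\tau)}$. This gives \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{par}, we have
\[
L_j=\kappa(\Sigma+1-2p_j),\qquad R_j=\kappa\Pi\gamma^{-2}(1-1/p_j).
\]
So the first assertion is Theorem \ref{T5}(ii) with $\mu=p_j$. For $(a,b)=(-1,0)$,
\[
\kappa=2,\quad m_1=\tfrac N2-1,\quad m_2=\tfrac N2+1,\quad \varrho(c)=\tfrac N2,\quad m_3^2=(\tfrac N2-1)^2+2k .
\]
Thus $C_P=L_2=R_2=m_3+1$, while $C_T=1+\sqrt{(\frac N2-1)^2+N-1}$. This proves \eqref{forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
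Here $m_1=\frac N2-1$, $m_2=\frac N2+1$ and $\nu=\frac N2$. Write $X=C_T=\frac{N+\kappa}2$. Then
\[
L_3=N-m_3+\frac{3\kappa}2,\qquad R_3=\frac{(m_3-\frac\kappa2)(X^2-1)}{\varrho(c)^2}.
\]

(i) We have $\kappa=1-a$ and $w:=\frac{\kappa-N}2\ge1$. Also
\[
X=N+w,\qquad \varrho(c)^2=w^2+N-1,\qquad m_3^2=(\kappa-\tfrac N2)^2+N-1 .
\]
Hence $\kappa-\frac N2<m_3<\kappa+\frac N2$. The upper bound gives $L_3>X$. The lower bound gives
\[
\frac{R_3}X>\frac{w(X-1/X)}{w^2+N-1}\ge\frac{w^2+w(N-1)}{w^2+N-1}\ge1 .
\]
So $C_P>C_T$ by Theorem \ref{T2}.

(iii) Let $a>1$. Then $\kappa=a-1$, $\varrho(c)^2=X^2+N-1$ and $m_3^2=(\kappa+\frac N2)^2+N-1$. Put $\varepsilon=m_3-\kappa-\frac N2$, so that $0<\varepsilon<\frac{N-1}{2\kappa+N}$ and $\varepsilon X<N$. We find
\[
L_3=X-\varepsilon<X,\qquad R_3=(X+\varepsilon)\frac{X^2-1}{X^2+N-1}<X .
\]
Therefore $C=C_P<C_T$ for all $a>1$. As $\kappa\to\infty$, we have $\varepsilon=\frac{N-1}{2\kappa}+O(\kappa^{-2})$ and $R_3=X+\varepsilon-\frac{2N}\kappa+O(\kappa^{-2})$. Hence
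\begin{equation}\label{asy}
\kappa(X-C)=\frac{N-1}2+(N+1)\theta_3+O(\kappa^{-1}).
\end{equation}

It remains to find the limit of $\theta_3$. The parameters $(p_1,p_2,p_3,\gamma)$ tend to $(\frac12,\frac12,\frac32,\frac12)$. By Stirling's formula, $K$ converges uniformly and $(1+\tau^2)K_0U\phi_{p_3}$ converges in $L^2$. So $\mathcal B$ converges in norm. The top eigenvalue of the limit is simple, so the normalized positive eigenfunction $G$ converges in $L^2$, and so does $H_*$. Thus $\theta_3$ tends to the value of $\theta$ in Theorem \ref{T5}(ii) at the limiting parameters, with $\mu=\frac32$.

There, both averaged numbers equal $\frac12$, so $H_*$ is a multiple of $U\phi_{3/2}$. By the duplication formula, the weight $K_0U\phi_{3/2}H_*$ is proportional to
\[
\frac{|\Gamma(\frac12+i\tau)|^4}{|\Gamma(\frac32+i\tau)|^2}=\frac{\pi}{(\tau^2+\frac14)\cosh\pi\tau}.
\]
Using $\int_\R e^{it\tau}(\cosh\pi\tau)^{-1}d\tau=(\cosh\frac t2)^{-1}$ and Parseval's identity, we obtain
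\[
\lim_{a\to\infty}\theta_3=\int_\R\frac{d\tau}{(1+4\tau^2)\cosh\pi\tau}=\int_0^\infty\frac{dt}{e^t+1}=\log2 .
\]
Together with \eqref{asy}, this proves the expansion.

Suppose now that $W(a,C(a))=0$ along a sequence $a\to\infty$. Put $Y=\kappa(X-C)$. Substituting $a=\kappa+1$ and $C=X-Y/\kappa$, and clearing denominators, we get
\[
\sum_{l=0}^n\kappa^lW_l(Y)=0,
\]
where the polynomials $W_l$ have algebraic coefficients and $W_n\ne0$. Divide by $\kappa^n$ and let $\kappa\to\infty$. Then $\frac{N-1}2+(N+1)\log2$ is a root of $W_n$. This is impossible, because $\log2$ is transcendental by the Hermite--Lindemann theorem.

(ii) The range $a>1$ was covered in (iii), so let $\kappa=1-a>0$. Put
\[
y=2m_3=\sqrt{(2\kappa-3)^2+8},\qquad g=4\varrho(c)^2=(\kappa-3)^2+8,\qquad s=\kappa-2 .
\]
Direct substitution gives
\begin{align*}
2(L_2-X)&=y+2\kappa-7,& 2g(R_2-X)&=(9-s^2)\,y-(27-10s+5s^2+2s^3),\\
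2(L_3-X)&=2\kappa+3-y,& 2g(R_3-X)&=(\kappa+1)(\kappa+5)\,y-(2\kappa^3+3\kappa^2+4\kappa+51).
\end{align*}

First let $-2<s\le\frac85$. The function $y+2\kappa-7$ is strictly increasing and vanishes at $s=0$, so it has the sign of $s$. In the formula for $R_2$, both terms of the difference are positive, and the difference of their squares is
\[
16s\,(54-13s-5s^2-3s^3-s^4).
\]
The bracket is at least $18$ on $[-2,0]$. It decreases on $[0,\frac85]$ and exceeds $1$ at $\frac85$. So $R_2-X$ also has the sign of $s$, and by Theorem \ref{T2} so does $C_P-C_T$.

Next let $s\ge\frac85$, that is, $\kappa\ge\frac{18}5$. Clearly $L_3>X$. In the formula for $R_3$, the difference of the squares is
\[
8\big(\kappa^3(3\kappa^2+4\kappa-42)-20\kappa^2+39\kappa-272\big)
\ge8\big(\kappa^2(11\kappa-20)+39\kappa-272\big)>0 .
\]
So $C_P>C_T$. Altogether, $C_P\ge C_T$ if and only if $\kappa\ge2$, that is, $a\le-1$. The displayed inequality is the case $a=-\beta$.
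\end{proof}

\noindent{\it Remark.} On the line $a=b+1$, inequality \eqref{CKN} reads $Q\ge C^2P_a$. Proposition \ref{dec}, the formula for $Q$ in Section \ref{S3}, and \eqref{mel} remain valid there. They give
\begin{equation}\label{hardy}
C^2=\min\Big\{\nu^2,\ \min_{y\ge0}\frac{(y+m_1^2)(y+m_2^2)}{y+m_3^2}\Big\},
\end{equation}
with sharpness shown by profiles concentrating at one Mellin frequency. For $k=1$ and $k=N-1$, these are the known constants of \cite{CM,HL,HT}. Together with Theorem \ref{T1}, this determines $C$ for all $(a,b)\in\R^2$.

\end{document}
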